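\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\KHI}{KHI}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\newcommand{\Khr}{\widetilde{\Kh}}
\newcommand{\HF}{\widehat{\mathrm{HF}}}
\newcommand{\CF}{\widehat{\mathrm{CF}}}
\newcommand{\HFK}{\widehat{\mathrm{HFK}}}
\newcommand{\In}{\mathrm{I}^{\natural}}
\newcommand{\Tors}{\mathrm{Tors}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}

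\title{Khovanov homology detects local links in $\RP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a null-homologous link in $\RP^3$ lies in a ball if and only if its Khovanov homology is supported in quantum gradings of one parity. As an application, we classify the null-homologous knots in $\RP^3$ whose reduced Khovanov homology has dimension at most three, confirming a conjecture of Yang.
\end{abstract}

\maketitle

\section{Introduction}

Khovanov homology is known to recognize many links in $S^3$, among them the unknot \cite{KM11}, the unlinks \cite{HN13,BaS15} and the trefoils \cite{BS22}. Its module structure also recognizes split links \cite{LS22}. Much less is known about its extension to links in $\RP^3$ \cite{APS04,Gab13,MW}. Yang \cite{Yan} proved that the only knots in $\RP^3$ with one-dimensional reduced homology are the unknot and the standard $\RP^1$. He asked whether Khovanov homology can tell when a knot lies in a ball, and he conjectured a list of the null-homologous knots with three-dimensional reduced homology. In this paper we answer the question and prove the conjecture.

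All links are nonempty, and coefficients are in $\F=\Z/2$ unless stated otherwise. A link in $\RP^3$ has \emph{class $0$} if it is null-homologous and \emph{class $1$} otherwise. It is \emph{local} if it lies in a ball. The class can be read from the third grading on Khovanov homology \cite[Section 2]{MW}, so the question of locality only concerns class $0$.

\begin{thm}\label{thm local}
A class $0$ link $L\subset\RP^3$ is local if and only if $\Kh(L)$ is supported in quantum gradings of a single parity.
\end{thm}

Let $2_1$ be the two-crossing knot in Drobotukhina's table \cite{Dro94}. It is obtained by drawing the braid $\sigma_1^2$ in a disk and identifying antipodal boundary points. Our second theorem extends the class $0$ case of \cite[Theorem 1.1]{Yan} and proves \cite[Conjecture 5.1]{Yan}.

\begin{thm}\label{thm three}
Let $K$ be a class $0$ knot in $\RP^3$. Then $\dim\Khr(K)\le 3$ if and only if $K$ is isotopic to the local unknot, a local trefoil, the knot $2_1$, or the mirror of $2_1$. The dimension is $1$ for the unknot and $3$ in the other cases.
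\end{thm}

Theorem \ref{thm local} also transfers detection results from $S^3$ to $\RP^3$, and it extends Yang's class $0$ theorem to any number of components.

\begin{cor}\label{cor links}
Let $L\subset\RP^3$ be a class $0$ link with $\ell$ components.
\begin{enumerate}
\item If $\Kh(L)$ is isomorphic, as a bigraded space, to the Khovanov homology of a link $J\subset S^3$, then $L$ is local. If Khovanov homology detects $J$ in $S^3$, for instance if $J$ is an unlink, then $L$ is the local copy of $J$.
\item Suppose that every component of $L$ is null-homologous. Then $\dim\Kh(L)\ge 2^\ell$. Equality holds if and only if $L$ is a local link built from unknots and Hopf links by connected sums and split unions.
\end{enumerate}
\end{cor}

The proof of Theorem \ref{thm local} matches two dichotomies. The reduced homology of a class $0$ link is the sum of an even and an odd part, and $\RP^3$ has two double covers branched along the link. Both pairs are indexed by the colors $c$ of a checkerboard coloring, and we write $\Khr_c(L)$ and $\Sigma_c(L)$. For a loop $\gamma$ in a closed $3$-manifold $Y$, let $r(Y,\gamma)$ be the dimension of the Heegaard Floer homology of $Y$ with Novikov coefficients twisted by $\gamma$.

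\begin{thm}\label{thm ineq}
Let $L$ be a class $0$ link, let $c$ be a color, and let $\gamma\subset\Sigma_c(L)$ be a loop whose projection is essential in $\RP^3$. Then
\[
r(\Sigma_c(L),\gamma)\le 4\dim\Khr_c(L).
\]
In particular, $\dim\HF(\Sigma_c(L))\le4\dim\Khr_c(L)$ if $\Sigma_c(L)$ is a rational homology sphere.
\end{thm}

If one color of the homology vanishes, this forces a non-separating sphere in the corresponding cover, and Theorem \ref{thm local} follows.

\begin{rem}
The closest antecedent of Theorem \ref{thm ineq} is Chen's spectral sequence \cite{Che} converging to the untwisted Floer homology of a branched double cover. We use the same cube of $3$-manifolds. Both colors contribute to Chen's $E_1$ page, and the new point is that twisting removes one of them. The strategy of finding spheres through the $H_1$-action on such a cube is due to Hedden--Ni \cite{HN13} and Lipshitz--Sarkar \cite{LS22}. The splitting by parity is also known. Boyle and Spyropoulos \cite{BSp} describe the non-local class $0$ links as those having two Khovanov homologies, and compute both for alternating links. Theorem \ref{thm local} shows that neither can vanish for any non-local class $0$ link.
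\end{rem}

The second step is to study a non-local knot with $\dim\Khr(K)=3$. Yang's spectral sequence gives $\dim\KHI(\RP^3,K)\le6$. The classification of Li and Ye \cite{LYb} stops at dimension $4$, and dimension $6$ is the case left open in \cite{Yan}. We handle it using the linking number of the lift of $K$ to $S^3$. By Theorem \ref{thm local}, one parity of $\Khr(K)$ is one-dimensional, and then the Rasmussen invariant of Manolescu--Willis \cite{MW} bounds this linking number from above in terms of the genus. Instanton homology bounds it from below, and the two bounds are compatible only in genus one.

\subsection*{Organization of the paper}
Section \ref{sec bg} collects what we need about Khovanov homology and the two Floer theories. Section \ref{sec crossingless} describes the Floer homology of the branched covers of crossingless links. In Section \ref{sec cube} we twist the link surgery complex and prove Theorem \ref{thm ineq}. Section \ref{sec detection} contains the proofs of the detection results and a few remaining questions.

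\section{Background}\label{sec bg}

\subsection{Khovanov homology for class $0$ links}

Let $D\subset\RP^2$ be a diagram of an oriented class $0$ link $L$ with $N=n_++n_-$ crossings. For $v\in\{0,1\}^N$, write $|v|=\sum v_k$, and let $D_v$ be the corresponding resolution, with $n(v)$ circles. Every circle bounds a disk \cite[Lemma 2.2]{MW}. Hence $D_v$ represents a local unlink $L_v$, and exactly one component $M_v$ of $\RP^2\setminus D_v$ is non-orientable.

The Khovanov complex is the direct sum of the algebras
\[
R_v=\F[x_1,\dots,x_{n(v)}]/(x_1^2,\dots,x_{n(v)}^2),
\]
with one variable for each circle. A monomial of degree $m$ in $R_v$ has homological and quantum gradings
\begin{equation}\label{eqn gradings}
i=|v|-n_-,\qquad j=n(v)-2m+|v|+n_+-2n_-.
\end{equation}
An edge of the cube that merges circles $k$ and $l$ acts by identifying $x_k$ with $x_l$. An edge that splits a circle into circles $k$ and $l$ acts by substituting $x_k$ for its variable and multiplying by $x_k+x_l$. Any other edge is a \emph{$1$-to-$1$ bifurcation}, which turns one circle into one circle, and acts by zero.

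Let $\widetilde R_v\subset R_v$ be the subalgebra generated by the sums $x_k+x_l$. If $p$ is the circle containing a basepoint, then $R_v=\widetilde R_v\oplus x_p\widetilde R_v$, and the differential preserves both summands. Thus $\bigoplus\widetilde R_v$, with $j$ lowered by one, is the usual reduced complex. As in \cite{Shu14},
\begin{equation}\label{eqn reduced}
\Kh^{i,j}(L)\cong\Khr^{i,j-1}(L)\oplus\Khr^{i,j+1}(L).
\end{equation}

Since $L$ has class $0$, the regions of $D$ can be colored in checkerboard fashion. This colors the regions of each $D_v$. The \emph{color of $v$} is the color of $M_v$.

\begin{lem}\label{lem color}
Two vertices have the same color if and only if they have the same value of $n(v)+|v|$ modulo $2$.
\end{lem}

\begin{proof}
Let $B_v$ be the closure of the black regions of $D_v$. Changing one smoothing adds or removes a band, so $\chi(B_v)+|v|$ is constant modulo $2$. The surface $B_v$ has $n(v)$ boundary circles. Its components are planar, except for one punctured projective plane when $v$ is black. So $\chi(B_v)\equiv n(v)+1$ for black $v$, and $\chi(B_v)\equiv n(v)$ for white $v$.
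\end{proof}

Hence an edge changes color exactly when it is a $1$-to-$1$ bifurcation, and the vertices of color $c$ span a summand $\widetilde C_c$ of the reduced complex. We denote its homology by $\Khr_c(L)$. By \eqref{eqn gradings}, the two groups $\Khr_c(L)$ are the parts $\Khr_{\ev}(L)$ and $\Khr_{\odd}(L)$ in even and odd quantum gradings, in some order.

The next lemma uses a characteristic two version of the Lee deformation in \cite{MW}. Compare \cite{TT06} for the construction and \cite{BNM06} for the method of computation.

\begin{lem}\label{lem lee}
Suppose that each of the $\ell$ components of $L$ is null-homologous.
\begin{enumerate}
\item The part of $\Kh(L)$ with $j\equiv\ell\pmod 2$ has dimension at least $2^\ell$. At the oriented resolution, the unreduced complex has this parity.
\item The part of $\Khr(L)$ with $j\equiv\ell\pmod2$ is either zero or occupies at least two quantum gradings.
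\end{enumerate}
\end{lem}

\begin{proof}
Let $C'$ have as basis the pairs $(v,o)$, where $o$ is an orientation of $D_v$. View $o$ as an orientation of the arcs of $D$ between crossings. Send $(v,o)$ to the sum of the $(v',o)$ over those edges $v\to v'$ for which $o$ also orients $D_{v'}$. At a crossing, $o$ is compatible with exactly one smoothing if it orients both strands straight through, and with both smoothings otherwise. So the vertices compatible with a fixed $o$ form a face of the cube, on which all edge maps are the identity. Therefore $C'$ is a complex. Its homology has one generator for each orientation of $L$, lying at the corresponding oriented resolution.

The summand of $C'$ at $v$ is the algebra of functions on the orientations of $D_v$. This is $\F[x_1,\dots,x_{n(v)}]/(x_k^2+x_k)$, where $x_k$ is the indicator function of a chosen orientation of the $k$th circle. Grade the square-free monomials by \eqref{eqn gradings}. Changing the choice replaces $x_k$ by $x_k+1$, which affects neither the filtration by $j$ nor the identification of the associated graded space with $R_v$. The saddle of a $1$-to-$1$ bifurcation is non-orientable, so its map vanishes. For the other edges, choose orientations compatible with the saddle. Then a merge identifies $x_k$ with $x_l$, and a split multiplies by $1+x_k+x_l$. Thus the differential is the Khovanov differential plus a term that raises $j$ by $2$. We obtain a spectral sequence from $\Kh(L)$ to $H(C')$. It preserves the parity of $j$, and its differentials raise $i$ by one and strictly raise $j$.

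Let $v$ be the oriented resolution for any orientation of $L$. Each oriented smoothing changes the number of components by one, so $n(v)\equiv\ell+N$. Two null-homologous sublinks cross an even number of times in $\RP^2$, so $|v|\equiv n_-$. Hence $j\equiv\ell$ at $v$. This proves (1), and shows that the part of $\Kh(L)$ with $j\not\equiv\ell$ dies in the spectral sequence.

Suppose the group in (2) is nonzero and lies in one quantum grading $\alpha$. By \eqref{eqn reduced}, the part of $\Kh(L)$ that must die consists of two copies of it, in gradings $\alpha\pm1$. A class with $j=\alpha+1$ and with $i$ minimal is neither the source nor the target of a differential. This is a contradiction.
\end{proof}

The preimage $\widetilde K\subset S^3$ of an oriented class $0$ knot $K$ has two components. Define
\[
\lambda(K)=\tfrac12\lk(\widetilde K).
\]
Let $J_L(q)=\sum(-1)^iq^j\dim\Khr^{i,j}(L)$, and write $J_K=J_{\ev}+J_{\odd}$ for its even and odd parts.

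\begin{lem}\label{lem jones}
For a class $0$ knot $K$, the number $\lambda(K)$ is an integer, and
\[
J_{\ev}(1)=1,\qquad J_{\odd}(1)=0,\qquad J_{\ev}'(1)=J_{\odd}'(1)=2\lambda(K).
\]
\end{lem}

\begin{proof}
The state sum gives the usual skein relation
\[
q^{-2}J_{L_+}-q^2J_{L_-}=(q^{-1}-q)J_{L_0}.
\]
So $J_L(\pm1)$ is unchanged by crossing changes. Since $K$ is null-homotopic, $J_K(\pm1)=1$.

Suppose $L_\pm$ are knots. The two components of $L_0$ are either both null-homologous or both essential. In the first case, $L_0$ is homotopic to the unlink, which has $J=q+q^{-1}$. In the second, it is homotopic to a pair of projective lines with one positive crossing, which has $J=q-q^2$. Thus $J_{L_0}(-1)=-2$ in both cases, while $J_{L_0}(1)$ is $2$ or $0$ respectively. Differentiating the skein relation gives
\begin{align*}
J'_{L_+}(1)-J'_{L_-}(1)&=4-2J_{L_0}(1),\\
J'_{L_-}(-1)-J'_{L_+}(-1)&=4+2J_{L_0}(-1)=0.
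\end{align*}
The crossing lifts to two crossings of the same sign. These involve both components of the lifted link exactly in the second case. So $\lambda(L_+)-\lambda(L_-)$ is $0$ in the first case and $1$ in the second. Comparing with the unknot, we find $\lambda(K)\in\Z$, $J_K'(1)=4\lambda(K)$ and $J_K'(-1)=0$. Now separate the even and odd parts.
\end{proof}

\subsection{Twisted Heegaard Floer homology}

Let $\gamma$ be a loop in a closed oriented $3$-manifold $Y$, drawn in general position on a Heegaard surface. For a Whitney disk $\phi$, let $\partial_\alpha\phi$ be the part of the boundary of its domain on the $\alpha$-curves. Weighting each disk by $(1+u)^{\gamma\cdot\partial_\alpha\phi}$ defines a complex $\CF(Y;\gamma)$ over $\F[[u]]$. Its differential has the form
\begin{equation}\label{eqn first order}
\partial+uA_\gamma+O(u^2),
\end{equation}
where $A_\gamma$ induces the action of $[\gamma]\in H_1(Y)/\Tors$ on $\HF(Y)$; see \cite[Section 3]{HN13}.

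Define $r(Y,\gamma)$ to be the dimension of the homology of $\CF(Y;\gamma)\otimes\F((u))$. Since $1+u$ is transcendental over $\F$, this is the dimension of the Floer homology over the Novikov field, twisted by the Poincar\'e dual of $\gamma$. It does not depend on the orientation of $Y$. If $b_1(Y)=0$, then $r(Y,\gamma)=\dim\HF(Y)\ge|H_1(Y;\Z)|$.

\begin{thm}[{Alishahi--Lipshitz \cite[Theorem 1.1]{AL19}}]\label{thm AL}
We have $r(Y,\gamma)=0$ if and only if $Y$ contains an embedded sphere $S$ with $\gamma\cdot S\ne0$.
\end{thm}

\subsection{Instanton knot homology}\label{sec instanton}

Let $K$ be a class $0$ knot of genus $g$ whose exterior $M$ is irreducible. Then $H_1(M;\Z)=\langle t\rangle\times\langle\xi\rangle$, where $t$ is the meridian and $\xi$ has order two. Let
\[
\Delta_0(t)=\sum a_it^i,\qquad\Delta_1(t)=\sum b_it^i
\]
be the graded Euler characteristics of $\HFK(\RP^3,K)$ in the two spin$^c$ structures. Both spin$^c$ structures are self-conjugate, so \cite[Section 3]{OS04} gives
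\begin{equation}\label{eqn symmetric}
a_i=a_{-i},\qquad b_i=b_{-i},\qquad\Delta_0(1)=\Delta_1(1)=1.
\end{equation}
Up to multiplication by $\pm H_1(M;\Z)$, the element $\Delta_0+\xi\Delta_1$ equals $(t-1)\tau(M)$, where $\tau$ is the Turaev torsion \cite{FJR11,Tur02}.

Write $\KHI(K)$ for the instanton knot homology of $(\RP^3,K)$ over $\CC$, and $d_i$ for the dimension of its summand in Alexander grading $i$. We use the following results.

\begin{enumerate}
\item[(I1)] We have $d_i=d_{-i}$, and $d_i=0$ for $i>g$. Moreover $d_g\ge1$, with equality if and only if $K$ is fibered \cite{KM10a,KM10b,GL23}.
\item[(I2)] The graded Euler characteristic of $\KHI(K)$ is $\pm(\Delta_0+\Delta_1)$ \cite[Theorem 1.2]{LYa}. Also, by \cite[Theorem 1.1]{LYb},
\[
\dim\KHI(K)\ge\sum_{i\in\Z}(|a_i|+|b_i|).
\]
\item[(I3)] The group $\KHI(K)$ has a relative $\Z/4$ grading. Its summand in Alexander grading $i$ is the generalized $2i$-eigenspace of an operator $\mu$ of degree $2$ \cite{KM10a}. Excision gives an isomorphism $\In(\RP^3,K;\CC)\cong\KHI(K)$ respecting the relative $\Z/4$ gradings \cite[Proposition 1.4 and Section 5]{KM11}.
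\item[(I4)] There is a $\Z/4$-graded spectral sequence converging to $\In(\RP^3,K;\F)$ with $E_2=\Khr(m(K))\otimes V_0$. Here $m(K)$ is the mirror, and $V_0=\mathrm I^\sharp(\RP^3;\F)$ is two-dimensional and lies in one degree \cite[Theorem 1.2 and its proof, Section 3.1]{Yan}.
\end{enumerate}

By (I3), (I4) and the universal coefficient theorem,
\begin{equation}\label{eqn yang}
\dim\KHI(K)\le2\dim\Khr(K).
\end{equation}

\section{Floer homology of the covers of crossingless links}\label{sec crossingless}

Fix a diagram $D$ of a class $0$ link $L$ and a color $c$. Let $\Sigma=\Sigma_c(L)$ be the double cover of $\RP^3$ branched along $L$ that is defined by mod $2$ intersection with the checkerboard surface of the color \emph{opposite} to $c$. The two checkerboard surfaces differ by the class of $\RP^2$, so the two colors give the two branched double covers.

Define the cover $\Sigma_v$ branched along $L_v$ by the same rule. Outside small balls around the crossings, all these covers agree. Each ball lifts to a solid torus, and the $\Sigma_v$ are the vertices of a cube of surgeries on the cores of these solid tori, as in \cite{OS05,Che}. We orient $\Sigma$ so that the $2$-handle cobordisms run from $0$-resolutions to $1$-resolutions. The cobordism of an edge is the double cover of $I\times\RP^3$ branched along a saddle.

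Call $v$ \emph{good} if it has color $c$, and \emph{bad} otherwise. Choose a disk in $\RP^2$ containing $D_v$ and thicken it to a ball $B\supset L_v$. The preimage of $B$ is $\#^{n(v)-1}(S^1\times S^2)$ with two balls removed. The complement of $B$ is a punctured $\RP^3$, whose fundamental group is generated by the core of a M\"obius band in $M_v$. A perturbation of this core meets $\RP^2$ once, at a point of $M_v$. So the cover is trivial outside $B$ exactly when $v$ is good, and
\begin{equation}\label{eqn covers}
\Sigma_v\cong
\begin{cases}
\RP^3\,\#\,\RP^3\,\#\,\bigl(\#^{n(v)-1}(S^1\times S^2)\bigr)&\text{if $v$ is good},\\
\#^{n(v)}(S^1\times S^2)&\text{if $v$ is bad}.
\end{cases}
\end{equation}

Put $H_v=\HF(\Sigma_v)$, with the basepoint on the branch locus and away from the crossings. The covering involution induces an involution $\iota$ of $H_v$. It extends over the edge cobordisms and fixes the path of basepoints. Hence $\iota$ commutes with the edge maps, by the naturality of cobordism maps \cite{OS06,JTZ21,Zem}.

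The group $\HF(\RP^3)$ has generators in degrees $\pm\frac14$, one in each spin$^c$ structure. So $U=\HF(\RP^3\#\RP^3)$ has a basis $y_+,y_-,z,z'$ indexed by spin$^c$ structures, in degrees $\frac12,-\frac12,0,0$.

\begin{prop}\label{prop vertices}
The groups $H_v$ have the following descriptions.
\begin{enumerate}
\item If $v$ is bad, then $H_v$ is free of rank one over $\Lambda^*H_1(\Sigma_v;\F)$, and $\iota=\id$.
\item If $v$ is good, there is an isomorphism $H_v\cong U\otimes\widetilde R_v$, canonical up to exchanging $z$ and $z'$. Classes in $H_1(\Sigma_v)$ act by multiplication by linear elements of $\widetilde R_v$. The involution $\iota$ exchanges $z$ and $z'$ and fixes $y_\pm$ and $\widetilde R_v$.
\item Up to the same exchange, the map of an edge between good vertices is the tensor product of $\id_U$ with the Khovanov edge map.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Lambda_v$ be the exterior algebra on $(H_1(\Sigma_v)/\Tors)\otimes\F$. By \eqref{eqn covers}, the K\"unneth formula and \cite[Proposition 6.1]{OS05}, the group $H_v$ is supported in torsion spin$^c$ structures. In each of them it is freely generated over $\Lambda_v$ by its unique nonzero element of top degree.

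Since $b_1(\RP^3)=0$, the covering involution acts as $-1$ on $H_1(\Sigma_v)/\Tors$, and hence trivially on $\Lambda_v$. So $\iota$ is $\Lambda_v$-linear. It preserves degrees, so it is determined by its action on the torsion spin$^c$ structures. A bad vertex has only one, which proves (1). At a good vertex the involution exchanges the two $\RP^3$ summands. It therefore exchanges $z$ and $z'$ and fixes $y_\pm$.

For good $v$, identify $\widetilde R_v$ with $\Lambda_v$ by sending $x_k+x_l$ to the preimage of an arc between the $k$th and $l$th components. For arcs in $B$, this is the isomorphism of \cite[Section 6]{OS05}. Changing the arc changes its preimage by a class of the form $\zeta-\iota\zeta$, which is $2\zeta$ modulo torsion. So the identification does not depend on the arcs or on $B$. The generators $y_\pm$ are singled out by their degrees, and this proves (2).

An edge between good vertices is a merge or a split, by Lemma \ref{lem color}. The union of the circles and the band then contains no essential loop, so it lies in a disk in $\RP^2$. Use this disk to define $B$ at both ends. The cobordism is then the connected sum, along an arc, of $I\times(\RP^3\#\RP^3)$ with the cobordism of a merge or split in $S^3$. Part (3) follows from the K\"unneth formula and \cite[Proposition 6.2]{OS05}.
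\end{proof}

We will not need to compute the other edge maps. The following observation suffices.

\begin{lem}\label{lem degree}
Let $H_v'=\langle y_+,y_-\rangle\otimes\widetilde R_v$ and $H_v''=\langle z,z'\rangle\otimes\widetilde R_v$ if $v$ is good. Let $H_v'=0$ and $H''_v=H_v$ if $v$ is bad. Then all edge maps and $H_1$-actions preserve the splittings $H_v=H_v'\oplus H_v''$.
\end{lem}

\begin{proof}
Subtract $b_1(\Sigma_v)/2$ from the absolute grading on $H_v$. Then $H_v'$ lies in degrees $\frac12+\Z$, and $H_v''$ lies in degrees $\Z$. The $H_1$-action has degree $-1$. By \eqref{eqn covers}, every edge cobordism consists of one $2$-handle and changes $b_1$ by $\pm1$. Its intersection form therefore vanishes, and its map has absolute degree $-\frac12$ \cite[Theorem 7.1]{OS06}. In the shifted grading, the degree is an integer.
\end{proof}

\section{The twisted cube of resolutions}\label{sec cube}

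Keep the notation of Section \ref{sec crossingless}, and let $\gamma\subset\Sigma$ be a loop whose projection is essential in $\RP^3$. Move $\gamma$ off the surgery solid tori, so that it defines a loop in every $\Sigma_v$. On
\[
E=\bigoplus_{v\in\{0,1\}^N}H_v,
\]
let $d$ be the sum of the edge maps, and let $A$ be the sum of the actions of $\gamma$.

\begin{prop}\label{prop twisted}
The map $d+A$ is a differential on $E$, and
\[
r(\Sigma,\gamma)\le\dim H(E,d+A).
\]
\end{prop}

\begin{proof}
We recall the proof of the link surgery spectral sequence \cite[Theorem 4.1]{OS05}. It uses an admissible Heegaard multi-diagram with attaching sets $\alpha$ and $\beta_I$ for $I\in\{0,1,\infty\}^N$. The pair $(\alpha,\beta_v)$ represents $\Sigma_v$, and $(\alpha,\beta_{(\infty,\dots,\infty)})$ represents $\Sigma$. For each set $S$ of indices appearing below, there is a complex
\[
X(S)=\bigoplus_{I\in S}\CF(\alpha,\beta_I),
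\]
whose differential counts holomorphic polygons with one side on the $\alpha$-torus. Put
\[
T_k=\{0,1\}^k\times\{\infty\}^{N-k},\qquad S_k=T_{k+1}\cup T_k.
\]
Then $X(S_k)$ is the cone of a chain map $X(T_{k+1})\to X(T_k)$, and Ozsv\'ath and Szab\'o show that it is acyclic.

The exterior of the surgery link is built from the thickened Heegaard surface by attaching $2$- and $3$-handles. So we may homotope $\gamma$ onto the surface within this exterior. Weight each polygon $\psi$ by $(1+u)^{\gamma\cdot\partial_\alpha\psi}$. The weights are multiplicative under juxtaposition, and polygons without an $\alpha$-side have weight one. Hence the proof that the differential squares to zero is unchanged. We obtain finitely generated free complexes $X(S;\gamma)$ over $\F[[u]]$ that reduce to $X(S)$ modulo $u$. Such a complex is acyclic whenever its reduction is, by Nakayama's lemma. So each $X(S_k;\gamma)$ is acyclic, and $X=X(\{0,1\}^N;\gamma)$ is quasi-isomorphic to $\CF(\Sigma;\gamma)$.

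Now conjugate the differential of $X$ by the map that multiplies the summand at $v$ by $u^{|v|}$. This does not change the homology over $\F((u))$. It multiplies the component from $v$ to $v'$ by $u^{|v'|-|v|}$, so the new differential is again defined over $\F[[u]]$. Write it as
\[
D_0+uD_1+O(u^2).
\]
Here $D_0$ is the sum of the untwisted differentials at the vertices. By \eqref{eqn first order}, $D_1$ is the sum of the maps $A_\gamma$ and the untwisted edge maps. Thus the Bockstein spectral sequence of this complex has first page $(E,d+A)$. The dimension of its last page is the dimension of the homology over $\F((u))$, which is $r(\Sigma,\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm ineq}]
By Lemma \ref{lem degree}, the complex $(E,d+A)$ is the direct sum of $E'=\bigoplus H_v'$ and $E''=\bigoplus H_v''$. The involution $\iota$ commutes with $d$, and it commutes with $A$ by Proposition \ref{prop vertices}. So $E''$ has a filtration by subcomplexes
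\[
0\subset\im(1+\iota)\subset\ker(1+\iota)\subset E''.
\]
By Proposition \ref{prop vertices}, the successive quotients are
\[
\bigoplus_{v\text{ good}}(z+z')\otimes\widetilde R_v,\qquad
\bigoplus_{v\text{ bad}}H_v,\qquad
\bigoplus_{v\text{ good}}\frac{\langle z,z'\rangle}{\langle z+z'\rangle}\otimes\widetilde R_v.
\]

We claim that the middle quotient is acyclic. For bad $v$, the class of $\gamma$ in $H_1(\Sigma_v;\F)$ is nonzero, because it maps to the generator of $H_1(\RP^3;\F)$. So $A$ acts on $H_v$ as multiplication by a nonzero vector on an exterior algebra, and has no homology. Filtering by $|v|$ proves the claim.

The two outer quotients, and the two summands of $E'$ belonging to $y_\pm$, are unaffected by exchanging $z$ and $z'$. By Proposition \ref{prop vertices}, each of these four complexes is the space $\widetilde C_c$ with differential $d_{\Kh}+A$, where $d_{\Kh}$ is the Khovanov differential. The map $d_{\Kh}$ preserves the quantum grading, while $A$ lowers it by two. Filtering by this grading shows that each of the four has homology of dimension at most $\dim\Khr_c(L)$. Therefore
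\[
\dim H(E,d+A)\le4\dim\Khr_c(L),
\]
and Proposition \ref{prop twisted} gives the inequality.

Finally, a suitable $\gamma$ always exists. Take an essential loop in $\RP^3$ that misses $L$, and band it with a meridian if it does not lift to a closed loop. This gives the last assertion of the theorem.
\end{proof}

\section{Detection results}\label{sec detection}

\subsection{Local links}

\begin{proof}[Proof of Theorem \ref{thm local}]
A local link has a diagram in a disk. All vertices of its cube have the same color, so only one parity occurs. Conversely, let $L$ be non-local. We show that both parities occur, by induction on the number of components.

Suppose first that the exterior of $L$ is reducible. A reducing sphere bounds a ball in $\RP^3$, so $L$ is the split union of a nonempty local link $L''$ and a class $0$ link $L'$. Since $L$ is not local, $L'$ is nonempty and not local. We have $\Kh(L)\cong\Kh(L')\otimes\Kh(L'')$ with $\Kh(L'')\ne0$, and the claim follows by induction.

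Now suppose that the exterior is irreducible. By the sphere theorem, it has trivial $\pi_2$. The same then holds for the exterior of the preimage $\widetilde L\subset S^3$, so $\widetilde L$ is not split. By \cite[Proposition 5.1]{HN10}, the branched double cover $\Sigma(\widetilde L)$ is a connected sum of irreducible manifolds. In particular, it contains no non-separating sphere.

For either color $c$, the pullback of $S^3\to\RP^3$ to $\Sigma_c(L)$ is a double cover of $S^3$ branched along $\widetilde L$. So $\Sigma(\widetilde L)$ is an unbranched double cover of $\Sigma_c(L)$. A non-separating sphere in $\Sigma_c(L)$ would lift to two spheres, at least one of them non-separating. Hence there is none, and Theorems \ref{thm AL} and \ref{thm ineq} give
\[
0<r(\Sigma_c(L),\gamma)\le4\dim\Khr_c(L)
\]
for both colors. By Lemma \ref{lem color} and \eqref{eqn reduced}, both parities occur in $\Kh(L)$.
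\end{proof}

\begin{proof}[Proof of Corollary \ref{cor links}]
A link in $S^3$ has the same Khovanov homology as its local copy, and this is supported in one parity. So (1) follows from Theorem \ref{thm local}; for unlinks, use \cite{BaS15}.

The inequality in (2) follows from Lemma \ref{lem lee}(1). If equality holds, the same lemma shows that $\Kh(L)$ is supported in gradings $j\equiv\ell$, so $L$ is local. Xie and Zhang \cite{XZ} proved that the $\ell$-component links in $S^3$ with $\dim\Kh=2^\ell$ are exactly those listed.
\end{proof}

\subsection{Knots of rank three}

The exterior of a non-local knot is irreducible, so Section \ref{sec instanton} applies to it. We first express $\lambda$ in terms of the polynomials $\Delta_0$ and $\Delta_1$.

\begin{lem}\label{lem alexander}
For a non-local class $0$ knot $K$,
\[
\lambda(K)=\pm\sum_{i>0}i^2(a_i-b_i).
\]
\end{lem}

\begin{proof}
The exterior of $\widetilde K$ is the double cover of $M$ given by $t\mapsto1$, $\xi\mapsto-1$. Consider its cellular chain complex over $\Q(t)$, with both meridians acting by $t$. This is the direct sum of the two complexes of $M$ in which $\xi$ acts by $1$ and by $-1$. Its torsion is therefore the product of their torsions; the powers of $2$ from the change of basis cancel because $\chi(M)=0$. The torsion of a two-component link exterior in $S^3$ is its two-variable Alexander polynomial \cite{Tur02}. Hence, up to $\pm t^k$,
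\[
\Delta_{\widetilde K}(t,t)=\frac{\Delta_0+\Delta_1}{t-1}\cdot\frac{\Delta_0-\Delta_1}{t-1}.
\]
By \eqref{eqn symmetric}, we have $\Delta_0(1)+\Delta_1(1)=2$ and
\[
\Delta_0-\Delta_1=\sum_{i>0}(a_i-b_i)(t^i-2+t^{-i}).
\]
Let $t\to1$ and apply the Torres formula $\Delta_{\widetilde K}(1,1)=\pm\lk(\widetilde K)$.
\end{proof}

In the next three statements, $K$ is a non-local class $0$ knot of genus $g$ with $\dim\Khr(K)=3$, and $\lambda=\lambda(K)$. Both parities occur by Theorem \ref{thm local}, and $\dim\Khr_{\ev}(K)$ is odd by Lemma \ref{lem jones}. Therefore
\begin{equation}\label{eqn one two}
\dim\Khr_{\ev}(K)=1,\qquad\dim\Khr_{\odd}(K)=2.
\end{equation}

\begin{lem}\label{lem bounds}
We have $1\le|\lambda|\le g$.
\end{lem}

\begin{proof}
By Lemma \ref{lem lee}(2), the two odd generators have distinct quantum gradings $\alpha$ and $\beta$. Since $J_{\odd}(1)=0$, we have $J_{\odd}=\pm(q^\alpha-q^\beta)$. So $2\lambda=\pm(\alpha-\beta)\ne0$ by Lemma \ref{lem jones}.

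The same lemma gives $J_{\ev}=q^{2\lambda}$. By \eqref{eqn reduced}, the only odd quantum gradings in $\Kh(K;\F)$ are $2\lambda\pm1$. By the universal coefficient theorem, no other odd grading occurs in $\Kh(K;\Q)$.

Manolescu and Willis \cite{MW} construct a filtered deformation of the complex over $\Q$, whose differential preserves the parity of $j$. They define $s(K)$ as the average of the filtration degrees of two nonzero homology classes supported at the oriented resolution. By Lemma \ref{lem lee}(1), these degrees are odd. Each is a grading in which $\Kh(K;\Q)$ is nonzero, so each equals $2\lambda\pm1$. Thus $|s(K)|\ge2|\lambda|-1$. On the other hand, $|s(K)|\le2g$ by \cite[Corollary 1.4]{MW}. Since $\lambda$ is an integer, $|\lambda|\le g$.
\end{proof}

\begin{lem}\label{lem two}
We have $\sum_{i>0}d_i\le2$.
\end{lem}

\begin{proof}
Suppose not. By (I1) and \eqref{eqn yang}, we then have $\dim\KHI(K)=6$ and $d_0=0$. So the spectral sequence (I4) degenerates at $E_2$, and $\In(\RP^3,K)$ has the same total dimension over $\F$ and over $\CC$. By the universal coefficient theorem, the two dimensions agree in each $\Z/4$ degree. Call them $\rho_0,\dots,\rho_3$. Each $\rho_k$ is even, because $V_0$ is two-dimensional and lies in one degree.

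Since $d_0=0$, the degree $2$ operator $\mu$ in (I3) is invertible. Hence $\rho_0=\rho_2$ and $\rho_1=\rho_3$. The total dimension is then divisible by $4$, a contradiction.
\end{proof}

\begin{prop}\label{prop gof}
The knot $K$ is fibered of genus one.
\end{prop}

\begin{proof}
By (I2) and \eqref{eqn yang}, we have $\sum_{i\in\Z}(|a_i|+|b_i|)\le6$. The coefficients $a_0$ and $b_0$ are odd by \eqref{eqn symmetric}, so
\[
\sum_{i>0}(|a_i|+|b_i|)\le2.
\]
Put $e_i=a_i-b_i$. Suppose $|e_i|=2$ for some $i>0$. Then $a_k=b_k=0$ for all other $k>0$, so $|a_0-b_0|=4$ by \eqref{eqn symmetric}. This makes the sum over $\Z$ at least $8$, which is impossible.

So at most two of the $e_i$ with $i>0$ are nonzero, and these equal $\pm1$. At least one is nonzero, by Lemmas \ref{lem alexander} and \ref{lem bounds}. Let $k$ be the largest index with $e_k\ne0$. Lemma \ref{lem alexander} gives
\[
|\lambda|\ge k^2-(k-1)^2=2k-1.
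\]

By (I2), $d_i\equiv e_i\pmod 2$ for all $i$. So $d_k$ is odd, and $k\le g$ by (I1). If $k<g$, then $d_g$ is even and positive, so $d_k+d_g\ge3$. This contradicts Lemma \ref{lem two}. Hence $k=g$, and the same lemma gives $d_g=1$. So $K$ is fibered. Finally, Lemma \ref{lem bounds} gives $2g-1\le|\lambda|\le g$ and $g\ge1$, so $g=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm three}]
The dimension of $\Khr(K)$ is odd by Lemma \ref{lem jones}. If it is $1$, then $K$ is local by Theorem \ref{thm local}. For local knots, the dimension is $1$ exactly for the unknot \cite{KM11}, and it is $3$ exactly for the trefoils \cite[Theorem 1.4]{BS22}.

Next consider the two-crossing diagram of $2_1$. The resolutions $00$, $01$ and $10$ have one circle each, and $11$ has two. The edges leaving $00$ are $1$-to-$1$ bifurcations, and the other two are splits. So the reduced complex is the sum of $\F$ in one color and a rank one map $\F^2\to\F^2$ in the other. Hence $2_1$ and its mirror are non-local and have three-dimensional reduced homology.

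Now let $K$ be any non-local class $0$ knot with $\dim\Khr(K)=3$. By Proposition \ref{prop gof}, it is fibered of genus one. Up to diffeomorphism, $\RP^3$ contains exactly two such knots \cite{Mor89,Bak14}. They are the bindings of the positive and negative stabilizations of an annular open book. Their monodromies are $\varphi=\tau_a^2\tau_b^{\pm1}$, where $\tau_a$ and $\tau_b$ are Dehn twists along curves meeting once. The traces on the first homology of the fiber are $0$ and $4$.

Suppose that $K$ has trace $4$. The open book with monodromy $\varphi^2$ is a double cover of $\RP^3$ branched along $K$, so it is $\Sigma_c(K)$ for one color $c$. Its first homology has order
\[
|2-\tr\varphi_*^2|=|4-(\tr\varphi_*)^2|=12.
\]
But Theorem \ref{thm ineq} and \eqref{eqn one two} give $\dim\HF(\Sigma_c(K))\le8$, a contradiction.

So $K$ is the knot of trace $0$. This argument applies in particular to $2_1$, and hence a diffeomorphism of $\RP^3$ takes $K$ to $2_1$. Every diffeomorphism of $\RP^3$ is isotopic to the identity or to a reflection \cite{Bon83}. Therefore $K$ is isotopic to $2_1$ or to its mirror.
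\end{proof}

We end with two questions that our arguments leave open. First, Yang proposed to deduce Theorem \ref{thm three} from the conjecture that \eqref{eqn yang} is strict for every non-local class $0$ knot \cite[Conjecture 5.2]{Yan}. Our proof bypasses that conjecture and does not establish it.

Second, we do not classify the class $1$ knots with three-dimensional reduced homology. For a class $1$ link, every edge of the cube is a merge or a split, so there is no splitting by parity. There is also no double cover branched along the link. For the same reasons, we do not know whether Khovanov homology recognizes the class $1$ links that meet some projective plane in a single point, which are the natural analogues of local links.

\end{document}
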